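\documentclass[a4paper,11pt]{amsart}
\usepackage[hmargin=3cm,top=3cm,bottom=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbf D}
\newcommand{\MM}{\mathcal M}
\newcommand{\dd}{\,\mathrm d}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\osc}{osc}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notations}{Notations}
\numberwithin{equation}{section}

\title{Large-time fragmentation of viscous polytropic fluids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider a polytropic gas of finite mass in $\R^d$, with viscosity proportional to the density. In the variable $x/t$, the density is known to converge to a measure, which is an integrable function when $\gamma\le 1+1/d$. We show that this threshold is sharp, and we describe what happens above it. For all weak solutions with the natural decay of energy, the limit has dimension at least $2/(\gamma-1)-d$. In dimension one, and for radial flows in higher dimensions, the limit is purely singular as soon as the initial density is nowhere $C^2$ in the sense of Lusin. This condition is generic, and no smallness is required. The dimension is then exactly $2/(\gamma-1)-d$ up to $\gamma=1+2/(2d-1)$. For larger $\gamma$, the gas splits into at most countably many droplets or shells.
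\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We study a finite amount of viscous gas released in $\R^d$. Its density $\rho$ and velocity $u$ solve
\begin{align}
&\partial_t\rho+\Div(\rho u)=0,\label{NS1}\\
&\partial_t(\rho u)+\Div(\rho u\otimes u)+\nabla\rho^\gamma=\nu\Div(\rho\,\D u),\label{NS2}
\end{align}
where $\gamma>1$, $\nu>0$ and $\D u=\frac12(\nabla u+\nabla u^\top)$. The case $d=\gamma=2$ is the viscous shallow water system.

Carles, Carrapatoso and Hillairet \cite{CCH} proved that, for weak solutions with a suitable decay of energy,
\begin{equation}\label{profile}
t^d\rho(t,t\,\cdot)\rightharpoonup R_\infty\quad\text{as }t\to\infty,
\end{equation}
for some measure $R_\infty$, which is the distribution of the final velocities of the particles. Their theorem gives $R_\infty\in L^1(\R^d)$ for $\gamma\le1+1/d$. It leaves the nature of $R_\infty$ open for larger $\gamma$, which includes shallow water, and monatomic and diatomic gases in $\R^3$. In the neighbouring models the known profiles are functions: a Gaussian for isothermal fluids \cite{CCH1}, and a large family of integrable functions for the smooth expanding Euler flows of \cite{Serre} and for quantum fluids \cite{CCH}.

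We show that for $\gamma>1+1/d$ viscosity breaks the gas into pieces. The mechanism is the following. In the expanding flow $u=x/t$, the viscous stress acts as a negative pressure $-\nu\rho/t$. If $\rho\sim t^{-d}$, it dominates $\rho^\gamma$ exactly when $\gamma>1+1/d$, and small inhomogeneities then grow into fragments. Inside a fragment the two pressures balance, so that $\rho\sim t^{-1/(\gamma-1)}$, until its size reaches the viscous length $\sqrt t$. At that time its velocities spread over a range $\ell=t^{-1/2}$, and its mass is $\ell^{D}$, where
\begin{equation}\label{defD}
D=\frac2{\gamma-1}-d .
\end{equation}
This heuristic argument suggests that $R_\infty$ has dimension $D$.

\subsection{Main results}

\subsubsection{Rigidity result}
Our first statement requires no symmetry. It concerns nonnegative, weakly continuous solutions of \eqref{NS1} of finite mass such that:
\begin{itemize}
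\item[(H)] There are $C>0$ and a positive $C^1$ function $\tau(t)\sim t$ such that
\[
\int_{\R^d}\rho\Big|u-\frac{\dot\tau}{\tau}x\Big|^2\dd x+\int_{\R^d}\rho^\gamma\dd x\le\frac Ct\quad\text{for a.e. }t\ge1 .
\]
\end{itemize}
For $\gamma>1+1/d$, this is part of assumption (H4) in \cite{CCH}, where such weak solutions are constructed for $d\le3$, with or without a quantum correction.

\begin{theorem}\label{th:rigid}
Let $d\ge1$ and $1+1/d<\gamma<1+2/d$, and assume {\rm(H)}. Then $R_\infty(E)=0$ for every Borel set $E$ of Hausdorff dimension less than $D$.
\end{theorem}

\subsubsection{Fragmentation}
We write $r=x$ if $d=1$, and $r=|x|$ if $d\ge2$.

\begin{definition}
The data $(\rho_0,u_0)$ are \emph{admissible} if
\[
\rho_0>0,\qquad(1+|x|^2)\rho_0\in L^1,\qquad\nabla\ln\rho_0\in L^\infty,\qquad u_0\in W^{1,\infty},
\]
and if, when $d\ge2$, they are radial: $\rho_0=\rho_0(r)$, $u_0=u_0(r)x/r$. A \emph{regular solution} is a continuous distributional solution on $[0,\infty)\times\R^d$, with admissible data and the same symmetry, such that $\rho>0$ and $u,\nabla u,\nabla\ln\rho$ are bounded on $[0,T]\times\R^d$ for each $T$.
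\end{definition}

Regular solutions satisfy (H) when $\gamma>1+1/d$ (Lemma~\ref{lem:decay}). The only other assumption is that the initial density is nowhere $C^2$ in the sense of Lusin:
\begin{itemize}
\item[(R)] There is no set of positive Lebesgue measure on which the function $r\mapsto\partial_r\ln\rho_0$ is Lipschitz.
\end{itemize}

\begin{theorem}\label{th:main}
Let $d\ge1$ and $\gamma>1+1/d$, and set
\[
\gamma_*=1+\frac{2}{2d-1},\qquad\beta_c=\frac1{\gamma-1}-(d-1).
\]
For every regular solution satisfying {\rm(R)}, the profile $R_\infty$ is singular with respect to the Lebesgue measure. More precisely:
\begin{itemize}
\item[(i)] If $\gamma\le\gamma_*$, then $R_\infty$ is carried by a set of Hausdorff dimension $D$, and it vanishes on all Borel sets of smaller dimension.
\item[(ii)] If $\gamma>\gamma_*$, then $R_\infty$ is carried by at most countably many points if $d=1$, and spheres $\{|y|=c\}$, $c\ge0$, if $d\ge2$. If moreover $\beta_c>0$, then
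\begin{equation}\label{law}
t\,\rho^{\gamma-1}\longrightarrow\nu\beta_c\quad\text{as }t\to\infty
\end{equation}
along almost every particle path (with nonzero final velocity, if $d\ge2$).
\end{itemize}
\end{theorem}

For $\gamma\le1+1/d$, regular solutions have $R_\infty\in L^\gamma$ (Remark~\ref{rem:below}). Under (R) the picture is therefore as follows.
\[
\begin{array}{c|c|c|c}
 &R_\infty\in L^1&\text{dimension }D&\text{droplets or shells}\\ \hline
d=1&\gamma\le2&2<\gamma\le3&\gamma>3\\
d=2&\gamma\le3/2&3/2<\gamma\le5/3&\gamma>5/3\\
d=3&\gamma\le4/3&4/3<\gamma\le7/5&\gamma>7/5
\end{array}
\]
Neither the dimension nor the law \eqref{law} depends on the data.

\subsubsection{Existence results}
Theorem~\ref{th:main} applies to generic admissible data. Let $X$ be the Banach space of $C^1$ functions on $\R^d$, radial if $d\ge2$, which are bounded together with their gradient.

\begin{theorem}\label{th:exist}
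{\rm(i)} Let $d\in\{1,2\}$ and $\gamma>1$, or $d=3$ and $1<\gamma\le2$. All admissible data give rise to a regular solution.

{\rm(ii)} Let $\bar\rho$ be a smooth admissible density. Then $\rho_0=e^\phi\bar\rho$ satisfies {\rm(R)} for all $\phi$ in a dense $G_\delta$ subset of $X$. An explicit density satisfying {\rm(R)}, and of class $C^{1,s}$ for every $s<1$, is
\begin{equation}\label{example}
\rho_0(x)=\exp\Big(-\sqrt{1+|x|^2}-\sum_{j\ge1}\frac{j!}{N_j^2}\cos(N_j|x|)\Big),\qquad N_j=2^{2^j}.
\end{equation}
\end{theorem}

For instance, the gas \eqref{example} released from rest fragments, whatever the viscosity.

\begin{remark}
In case (i) of Theorem~\ref{th:main}, the bound $\int\rho^\gamma=O(1/t)$ of \cite{CCH} cannot be improved by any power of $t$. Otherwise the proof of Theorem~\ref{th:rigid} would give a dimension larger than $D$.
\end{remark}

\begin{remark}
Singular profiles also occur for smooth data when $d=1$ and $\gamma>3$ (Remark~\ref{rem:smooth}). We do not know whether they do in the range (i). Nor do we prove fragmentation for non-radial flows when $d\ge2$, or in the presence of a quantum correction.
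\end{remark}

\subsection{Related results and method}
Weak solutions of \eqref{NS1}--\eqref{NS2} were constructed in \cite{VY}, and in \cite{GJX} for radial flows. Global regular solutions with large data were obtained in \cite{Haspot,CLZ} for $d=1$ and in \cite{CZZ} for radial flows; see also \cite{LL}. Part (i) of Theorem~\ref{th:exist} is a variant of these results, which we prove in order to cover rough densities. For constant viscosities and vacuum at infinity, decay rates are given in \cite{LX,WZ}. We know of no earlier result on the dimension of $R_\infty$ for \eqref{NS1}--\eqref{NS2}.

We use several classical ideas. The effective velocity $v=u+\nu\nabla\ln\rho$ underlies the Bresch--Desjardins entropy \cite{BD}. The decay estimate is that of \cite{Serre,CCH}. Integrating the momentum equation in time and mass goes back to Kazhikhov and Shelukhin \cite{KS}. Lusin--Lipschitz bounds are derived from maximal functions as in \cite{CDL}. There is also an analogy with the dense shocks of the Burgers equation with Brownian data \cite{SAF,Sinai}.

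The new point is an alternative for almost every particle. The effective velocity relaxes to $u$ at a rate proportional to $\rho^{\gamma-1}$. On the particles for which this rate is $O(t^{-1-\eta})$ with $\eta>0$, we solve the equation for $v$ backwards from $t=\infty$. The final velocity is a monotone function of the particle label, and we deduce that the initial value of $v$ is Lipschitz on large sets, which (R) forbids. The other particles remain dense. A barrier argument shows that they keep their neighbours dense too, and this concentrates $R_\infty$.

\begin{notations}
The maximal operator $\MM$ is the uncentered one, in the mass variable. We write $A\lessapprox B$ if $A\le C_\delta t^\delta B$ for every $\delta>0$, where $t\ge1$ is the time (or the dyadic time $T$) under consideration.
\end{notations}

\subsection{Outline of the paper}
Theorem~\ref{th:rigid} is proved in Section~\ref{sec:rigid}. Section~\ref{sec:lag} sets up the Lagrangian formulation. Sections~\ref{sec:main} and~\ref{sec:exist} contain the proofs of Theorems~\ref{th:main} and~\ref{th:exist}.

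\section{Proof of Theorem~\ref{th:rigid}}\label{sec:rigid}

Set $R(t,y)=\tau^d\rho(t,\tau y)$. Testing \eqref{NS1} with $\phi(x/\tau)$ and using (H), we get
\[
\Big|\frac{\mathrm d}{\mathrm dt}\int\phi R\Big|\le\frac{\|\nabla\phi\|_\infty}{\tau}\int\rho\Big|u-\frac{\dot\tau}\tau x\Big|\le C\|\nabla\phi\|_\infty t^{-3/2}.
\]
This gives \eqref{profile} and, for bounded Lipschitz $\phi$,
\begin{equation}\label{W1}
\Big|\int\phi R(t)-\int\phi\dd R_\infty\Big|\le C\|\nabla\phi\|_\infty t^{-1/2}.
\end{equation}
By (H) and \eqref{defD}, we also have $\int R^\gamma\le Ct^{d(\gamma-1)-1}=Ct^{(\gamma-1)(d-D)/2}$.

Let $\dim_HE<D'<D$. For any $j_0$, we can cover $E$ by sets $E_j$, $j\ge j_0$, where $E_j$ is a union of at most $\ell^{-D'}$ balls of radius $\ell=2^{-j}$. Apply \eqref{W1} to $\phi=(1-\operatorname{dist}(\cdot,E_j)/\ell)_+$, whose support has measure $O(\ell^{d-D'})$. By H\"older's inequality,
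\[
R_\infty(E_j)\le C\big(\ell^{d-D'}t^{(d-D)/2}\big)^{1-1/\gamma}+C\ell^{-1}t^{-1/2}.
\]
Take $t\simeq\ell^{-2-2\delta}$ with $0<\delta(d-D)<D-D'$. Then $R_\infty(E_j)\le C\ell^c$ for some $c>0$. We sum over $j\ge j_0$ and let $j_0\to\infty$. \qed

\section{Lagrangian formulation}\label{sec:lag}

In this section and the next, $(\rho,u)$ is a regular solution. We translate time so that the data are given at $t=1$, which does not change $R_\infty$.

\subsection{The equations}
On bounded time intervals, $\rho$ is comparable to $\rho_0$ along the flow of $u$. It is thus bounded and has a finite second moment. Set
\[
v=u+\nu\nabla\ln\rho,\qquad a=\frac\gamma\nu\rho^{\gamma-1}.
\]
Since $\nabla u$ is a symmetric matrix, dividing \eqref{NS2} by $\rho$ gives
\begin{equation}\label{equ}
\partial_tu-\nu\Delta u+(2u-v)\cdot\nabla u=-a(v-u).
\end{equation}
By parabolic regularity, for $t>1$, $\partial_tu$ and $\nabla^2u$ are locally in $L^p$ for all finite $p$, and $\nabla u$ is continuous. Adding to \eqref{equ} the gradient of $\nu(\partial_t\ln\rho+u\cdot\nabla\ln\rho+\Div u)=0$, we find
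\begin{equation}\label{eqv}
\partial_tv+u\cdot\nabla v=-a(v-u).
\end{equation}

Put $k=d-1$ and $\lambda=k(\gamma-1)$. Terms carrying a factor $k$ are absent when $d=1$. We have
\begin{equation}\label{exponents}
\lambda+(\gamma-1)\beta_c=1,\qquad D=k+2\beta_c-1 .
\end{equation}
The conditions $\gamma>1+1/d$ and $\gamma\le\gamma_*$ read $\beta_c<1$ and $\beta_c\ge1/2$, respectively.

Let $n=r^k\rho$. We label a particle by $m\in(0,m_*)$, the integral of $n\dd r$ up to its position $r(t,m)$. From now on $u$ and $v$ are the radial components, viewed as functions of $(t,m)$. The derivative $\partial_t$ is taken at fixed $m$, and $u_r=n\,\partial_mu$ is the Eulerian derivative. The equations become
\begin{gather}
\partial_tr=u,\qquad\partial_mr=\frac1n,\qquad\partial_tn=-n\,u_r,\qquad\partial_tu=\partial_m\sigma+f,\label{lag1}\\
\partial_tv=-a(v-u),\qquad v-u=\nu\,\partial_mn-\frac{\nu k}r,\label{lag2}
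\end{gather}
where
\[
P=n\rho^{\gamma-1}=r^{-\lambda}n^\gamma,\qquad\sigma=\nu n\,u_r-P,\qquad f=\frac kr\Big(\rho^{\gamma-1}-\frac{\nu u}r\Big).
\]
For almost every $m$, the first equation in \eqref{lag2} is an ordinary differential equation with initial value $u_0+\nu\,\partial_r\ln\rho_0$.

On a bounded time interval, $|\sigma|\le Cn\le Cn(1,m)$ and $|r-r(1,m)|\le C$. Since $(1+|r|)n$ is integrable in $r$, and $n$ vanishes at the origin if $d\ge2$, the quantity $(1+|r|)\sigma$ tends to zero along sequences of labels approaching $0$ and $m_*$. Hence no boundary terms arise at these two ends.

\subsection{A priori estimates}
Let
\[
w=u-\frac rt,\qquad b=\frac{w^2}2+\frac{\rho^{\gamma-1}}{\gamma-1}.
\]
We have $\partial_tw=\partial_m\sigma+f-w/t$ and $\partial_t\ln\rho=-u_r-ku/r$, so that
\begin{equation}\label{energy}
\partial_tb+\frac{w^2}t+\frac dt\rho^{\gamma-1}+\nu u_r\Big(u_r-\frac1t\Big)+\nu k\frac ur\Big(\frac ur-\frac1t\Big)=\partial_m(\sigma w).
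\end{equation}
With $\alpha=\min(2,d(\gamma-1))$, Young's inequality gives
\begin{equation}\label{local}
\partial_tb+\frac\alpha tb+\frac\nu2u_r^2\le\partial_m(\sigma w)+\frac{\nu d}{2t^2}.
\end{equation}

\begin{lemma}\label{lem:decay}
Let $\gamma>1+1/d$. There is a nondecreasing function $\xi\in L^2(0,m_*)$ such that, for $t\ge1$,
\begin{gather}
\int b(t)\dd m+\int_t^{2t}\!\!\int u_r^2\dd m\dd s\le\frac Ct,\label{dec1}\\
\|u(t)-\xi\|_{L^2}+\Big\|\sup_{s\ge t}\Big|\frac{r(s)}s-\xi\Big|\Big\|_{L^2}\le\frac C{\sqrt t}.\label{dec2}
\end{gather}
The measure $R_\infty$ is the image of $\mathrm dm$ under $\xi$ if $d=1$. If $d\ge2$, it is the image of $\mathrm dm\otimes\mathrm d\omega$ under $(m,\omega)\mapsto\xi(m)\omega$, where $\omega\in\mathbb S^{d-1}$.
\end{lemma}

\begin{proof}
We integrate \eqref{local} in $m$. Since $\alpha>1$, Gronwall's lemma gives the bound on $b$, and a further integration in time gives the bound on $u_r$. Next, $\partial_t(r/t)=w/t$ has $L^2$ norm $O(t^{-3/2})$. So $r/t$ converges almost everywhere and in $L^2$ to a limit $\xi$ satisfying \eqref{dec2}. This limit is nondecreasing because $r(t,\cdot)$ is. The description of $R_\infty$ follows.
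\end{proof}

\begin{remark}\label{rem:below}
If $\gamma\le1+1/d$, then $t^d\rho(t,t\,\cdot)$ is bounded in $L^\gamma$, hence $R_\infty\in L^\gamma$. For $\alpha<1$ this follows from \eqref{local}, which gives $\int b=O(t^{-\alpha})$. For $\alpha=1$, the viscous terms in \eqref{energy} are at least $-\frac\nu t\partial_t\ln(t^d\rho)$. Therefore
\[
\int\big(tb-\nu\ln(t^d\rho)\big)\dd m
\]
is nonincreasing. We conclude since $tb\ge(t^d\rho)^{\gamma-1}/(\gamma-1)$, which dominates the logarithm.
\end{remark}

\subsection{A decomposition of the density}
From now on $\gamma>1+1/d$. Let $m_\flat=0$ if $d=1$. If $d\ge2$, let $m_\flat$ be the measure of the set $\{\xi=0\}$; these particles only contribute a Dirac mass at the origin to $R_\infty$. We fix a compact interval $J\subset(m_\flat,m_*)$, on which all constants may depend. Since $r(t,\cdot)$ is increasing and $r/t\to\xi$ almost everywhere,
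\begin{equation}\label{sizer}
|r|\le Ct\ \text{ on }J,\qquad\text{and if }d\ge2,\qquad r\ge ct\ \text{ for }m\ge\min J .
\end{equation}
Together with Lemma~\ref{lem:decay}, this yields
\begin{equation}\label{sizef}
\int_J\frac{\mathrm dm}n\le Ct,\qquad\int_{\min J}^{m_*}|f|\dd m\le\frac C{t^2}.
\end{equation}

\begin{lemma}\label{lem:YZ}
For $m\in J$, define
\[
Z(t,m)=\int_m^{m_*}\Big(u(t)-\xi+\int_t^\infty f(s)\dd s\Big)\dd m',\qquad Y=\nu n-Z .
\]
These functions are continuous, and
\begin{equation}\label{YZ}
\nu n=Y+Z,\qquad\partial_tY=-P,\qquad|Z|\le\frac{C_1}{\sqrt t},\qquad Y(t,m)\ge\int_t^\infty P(s,m)\dd s .
\end{equation}
The last inequality is an equality if $n(t,m)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Integrating the last equation of \eqref{lag1} over $(m,m_*)$ gives $\partial_tZ=-\sigma=\nu\,\partial_tn+P$. The bound on $Z$ follows from \eqref{dec2} and \eqref{sizef}. Thus $Y$ decreases to the limit $\nu\lim_{t\to\infty}n\ge0$.
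\end{proof}

\section{Proof of Theorem~\ref{th:main}}\label{sec:main}

\subsection{Typical particles}
Let $\MM$ be the maximal operator on $J$. For $T=2^j$, $j\ge0$, we define on $J$
\begin{multline*}
H_T=T\sup_{t\ge T}\Big|\frac rt-\xi\Big|^2+T\,b(T)+\frac1{T\,n(T)}+T\int_T^\infty|f|\dd t\\
+\int_T^{2T}\Big(\frac1{T^2n}+|\MM(u-\xi)|^2+T|\MM u_r|^2\Big)\dd t .
\end{multline*}
By Lemma~\ref{lem:decay}, \eqref{sizef} and the boundedness of $\MM$ on $L^2$, we have $\int_JH_T\le C$. For an integer $K$, let $G_K$ be the set of $m\in J$ such that
\begin{equation}\label{GK}
\begin{aligned}
&H_T(m)+\MM H_T(m)\le K(1+j)^{3/2}&&\text{for all }j\ge0,\\
&|\xi(m')-\xi(m)|\le K|m'-m|&&\text{for all }m'\in J .
\end{aligned}
\end{equation}
The weak $L^1$ bound for $\MM$ and the differentiability of monotone functions show that $\bigcup_KG_K$ has full measure in $J$. After removing a null set, we may assume that for $m\in G_K$ the equations \eqref{lag2} hold, and that $|u-\xi|\le\MM(u-\xi)$ and $|u_r|\le\MM u_r$, for almost every $t$.

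\begin{lemma}\label{lem:typical}
Uniformly for $m\in G_K$,
\begin{equation}\label{typ}
t^{-1}\lessapprox n(t,m)\lessapprox t^{-\beta_c},\qquad\int_T^{2T}|\sigma w|(t,m)\dd t\lessapprox T^{-\beta_c-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
At $t=T$, the bounds on $n$ follow from the terms $1/(Tn(T))$ and $Tb(T)$ in $H_T$, together with \eqref{sizer}. They extend to $[T,2T]$ because $\partial_t\ln n=-u_r$ and
\[
\int_T^{2T}|u_r|\dd t\le H_T^{1/2}\le\sqrt K(1+j)^{3/4}=o(\ln T).
\]
In particular $\rho^{\gamma-1}\lessapprox1/t$. Finally, $|\sigma|\le n(\nu|u_r|+\rho^{\gamma-1})$, while $\int_T^{2T}u_r^2\dd t\lessapprox1/T$ and $\int_T^{2T}w^2\dd t\lessapprox1$. The Cauchy--Schwarz inequality gives the last bound.
\end{proof}

\subsection{Dilute particles}
We call $m\in J$ \emph{dilute} if
\[
\sup_{t\ge1}t^\beta n(t,m)<\infty\quad\text{for some }\beta\ge\tfrac12\text{ with }\beta>\beta_c .
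\]

\begin{proposition}\label{prop:dilute}
Up to a null set, the dilute particles are covered by countably many sets on each of which $v(1,\cdot)$ is Lipschitz. In particular, under {\rm(R)}, almost no particle is dilute.
\end{proposition}

\begin{proof}
The second assertion follows from the first, since $u_0$ is Lipschitz and $r(1,\cdot)$ is bi-Lipschitz on $J$. For the first, fix $K$ and a rational $\beta$ as above. Let $G$ be the set of $m\in G_K$ such that $n(t,m)\le Kt^{-\beta}$ for all $t$. Put $\eta=(\gamma-1)(\beta-\beta_c)>0$ and
\[
\Lambda(t,m)=t^{-1/2}+\MM(u-\xi)(t,m).
\]
By \eqref{exponents}, \eqref{sizer} and \eqref{GK}, we have on $G$
\begin{equation}\label{onG}
a\le Ct^{-1-\eta},\qquad n\le Kt^{-1/2},\qquad\int_T^{2T}\Lambda^2\dd t\lessapprox1 .
\end{equation}
For two labels $m_0,m_1$, we write $z=|m_1-m_0|$ and $[g]=g(t,m_1)-g(t,m_0)$.

\smallskip\noindent
\emph{Step 1: the density has no gap near $G$.} We claim that
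\begin{equation}\label{nogap}
n(t,m_1)\ge n(t,m_0)-C_2\,\Lambda(t,m_0)\,z\qquad\text{for }m_0\in G,\ m_1\in J .
\end{equation}
Note that $m_1$ is arbitrary here. Set $n_0=n(t,m_0)$ and $\omega(t)=(n_0-n(t,m_1))_+$. By convexity, $n(t,m_1)^\gamma\ge n_0^\gamma-\gamma n_0^{\gamma-1}\omega$. Since $P=r^{-\lambda}n^\gamma$, it follows from \eqref{sizer} and \eqref{onG} that
\[
-[P]\le Ct^{-\lambda}n_0^{\gamma-1}\Big(\omega+n_0\frac{|[r]|}t\Big)\le Ct^{-1-\eta}\big(\omega+t^{-3/2}|[r]|\big).
\]
The last relation of \eqref{YZ} is an equality at $m_0$ and an inequality at $m_1$. Hence
\[
\nu\,\omega(t)\le|[Z]|+C\int_t^\infty s^{-1-\eta}\big(\omega+s^{-3/2}|[r]|\big)\dd s .
\]
The bound on $\MM H_T(m_0)$ gives $|[Z]|\le Cz\Lambda(t,m_0)$. As $\partial_mr=1/n$, it also gives $\int_T^{2T}|[r]|\dd t\lessapprox zT^2$. So, with $\Omega(t)=\int_t^\infty s^{-1-\eta}\omega\dd s$,
\[
\omega(t)\le Cz\Lambda(t,m_0)+C\Omega(t).
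\]
The function $\omega$ is bounded, so $\Omega(t)\to0$ as $t\to\infty$. Gronwall's lemma backwards in time and \eqref{onG} yield
\[
\Omega(t)\le Cz\int_t^\infty s^{-1-\eta}\Lambda(s,m_0)\dd s\le Czt^{-1/2}.
\]
This proves \eqref{nogap}. Letting $m_1\to m_0$ from both sides and using \eqref{lag2}, we obtain
\begin{equation}\label{vu}
|v-u|+|u-\xi|\le C\Lambda\qquad\text{on }G,\text{ for a.e. }t .
\end{equation}

\smallskip\noindent
\emph{Step 2: comparison of two particles.} Let now $m_0,m_1\in G$, and write $\Lambda$ for $\Lambda(t,m_0)+\Lambda(t,m_1)$. Applying \eqref{nogap} in both directions gives $|[n]|\le C_2\Lambda z$. By \eqref{typ}, $|[\ln n]|\lessapprox t\Lambda z$. We claim that
\begin{equation}\label{diff}
\frac{|[r]|}t\lessapprox t\Lambda z,\qquad|[u]|\lessapprox tz\big(\Lambda^2+\MM u_r(t,m_0)\big).
\end{equation}
If $C_2\Lambda z\le n_0/2$, then \eqref{nogap} and \eqref{typ} give $1/n\lessapprox t$ on the whole interval between $m_0$ and $m_1$. We integrate $\partial_mr=1/n$ and $\partial_mu=u_r/n$ over this interval, and use $t\Lambda\ge1$. Otherwise we have $1\lessapprox t\Lambda z$. Then \eqref{diff} follows from $|[r]|\le Ct$, from $|[u]|\le Kz+C\Lambda$, and from $t\Lambda^2\ge1$.

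Since $a$ is a constant multiple of $r^{-\lambda}n^{\gamma-1}$, we deduce that $|[a]|\lessapprox t^{-\eta}\Lambda z$. Subtracting the equations \eqref{lag2} at the two particles, we get
\[
\partial_t[v]+a(t,m_0)[v]=F,\qquad F=a(t,m_0)[u]-[a]\,(v-u)(t,m_1).
\]
By \eqref{onG}, \eqref{vu} and \eqref{diff},
\[
|F|\lessapprox z\,t^{-\eta}\big(\Lambda^2+\MM u_r(t,m_0)\big),\qquad\text{so}\qquad\int_T^{2T}|F|\dd t\lessapprox z\,T^{-\eta}.
\]
Hence $\int_1^\infty|F|\dd t\le Cz$. Moreover $\liminf_{t\to\infty}|[v]|\le|[\xi]|\le Kz$, by \eqref{onG} and \eqref{vu}. As $\int_1^\infty a(t,m_0)\dd t\le C$, integrating backwards in time gives $|v(1,m_1)-v(1,m_0)|\le Cz$.
\end{proof}

\subsection{The case $\gamma>\gamma_*$}\label{sec:shells}
Here $\beta_c<1/2$. Let $A\ge2C_1$. At a point where $Y=At^{-1/2}$, we have by \eqref{exponents} and \eqref{YZ}
\[
P\le C_At^{-\lambda-\gamma/2}=C_At^{-3/2-(\gamma-1)(1/2-\beta_c)}.
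\]
For $t$ larger than some $t_A$, this is less than $\frac A2t^{-3/2}$, so that $\partial_t(Y-At^{-1/2})>0$ at such a point. Therefore the inequality $Y>At^{-1/2}$, once it holds at a time $t_1\ge t_A$, holds at all later times.

Let $m_0$ be an interior point of $J$ which is not dilute. Then $\limsup\sqrt t\,Y(t,m_0)=\infty$, so $Y(t_1,m_0)>At_1^{-1/2}$ for some $t_1\ge t_A$. By continuity this holds on an interval $I$ around $m_0$, and it persists there. Thus
\[
\nu n\ge C_1t^{-1/2}\quad\text{on }[t_1,\infty)\times I .
\]
The particles of $I$ then occupy a length $O(\sqrt t)$, so $\xi$ is constant on $I$. By Proposition~\ref{prop:dilute}, $\xi$ is locally constant near almost every point of $J$. Since $J$ is arbitrary, $\xi$ takes at most countably many values outside a null set. This is the first assertion of (ii).

As $A$ is arbitrary, we have also shown that $\sqrt t\,Y(t,m_0)\to\infty$, whence $Y\sim\nu n$ at $m_0$. Consequently, for almost every $m_0$,
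\[
\partial_tY^{1-\gamma}=(\gamma-1)Y^{-\gamma}P\sim(\gamma-1)\nu^{-\gamma}r^{-\lambda},
\]
where $r\sim\xi t$ with $\xi>0$ if $d\ge2$. When $\beta_c>0$, we have $1-\lambda=(\gamma-1)\beta_c>0$, and integration gives $Y^{1-\gamma}\sim\nu^{-\gamma}t\,r^{-\lambda}/\beta_c$. Since $\rho^{\gamma-1}=r^{-\lambda}n^{\gamma-1}$, this is \eqref{law}.

\begin{remark}\label{rem:smooth}
Let $d=1$ and $\gamma>3$. The constants $C_1$ and $t_A$ then depend only on $A$, $\gamma$, $\nu$ and upper bounds for $m_*$ and $\int b(1)\dd m$. The argument above shows that $R_\infty$ has an atom as soon as $\nu\rho(t_1,x)>3C_1t_1^{-1/2}$ for one $x$ and one $t_1\ge t_{2C_1}$. Under (R) this happens, by Proposition~\ref{prop:dilute}. The solution built in Section~\ref{sec:exist} is a locally uniform limit of solutions with $C^\infty$ data and uniform constants. All but finitely many of these smooth solutions therefore have an atom in their profile.
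\end{remark}

\subsection{The case $\gamma\le\gamma_*$}
Here $1/2\le\beta_c<1$. The uniform bound on $Z$ is no longer sufficient, and we work on a shrinking interval of particles.

\begin{proposition}\label{prop:dense}
Let $m_0\in G_K$ be an interior point of $J$ and a density point of $G_K$. Suppose that for some $\theta>2\beta_c-1$,
\begin{equation}\label{frostman}
\xi(m_0+z)-\xi(m_0)\ge z^{1/\theta}\quad\text{for all small }z>0 .
\end{equation}
Then $m_0$ is dilute.
\end{proposition}

\begin{proof}
Fix $\beta'$ and $\beta$ such that
\[
\beta_c<\beta'<\frac{1+\theta}2,\qquad\beta_c<\beta<\frac{\beta_c+\beta'}2 .
\]
Set $h(t)=t^{1/2-\beta'}$, which decreases to zero, and $I(t)=[m_0,m_0+h(t)]$. All the times below are large.

\smallskip\noindent
\emph{Step 1: $I(t)$ contains a particle of low density.} Since $m_0$ is a density point, there is $m_1\in G_K\cap[m_0+h/2,m_0+h]$. At $m_0$ and $m_1$ we have $|r/t-\xi|\lessapprox t^{-1/2}$. By \eqref{frostman}, $\xi(m_1)-\xi(m_0)\ge(h/2)^{1/\theta}$. This exceeds $t^{-1/2}$ by a positive power of $t$, because $2\beta'-1<\theta$. Therefore
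\[
\int_{I(t)}\frac{\mathrm dm}n\ge r(t,m_1)-r(t,m_0)\ge\sqrt t,
\]
and
\begin{equation}\label{low}
\min_{I(t)}n(t,\cdot)\le h(t)\,t^{-1/2}=t^{-\beta'}.
\end{equation}

\smallskip\noindent
\emph{Step 2: $Z$ is almost constant on $I(t)$.} Let $T\le t<2T$ with $T$ dyadic, and choose $m_2\in G_K\cap[m_0+h(T),m_0+2h(T)]$. We integrate \eqref{local} over $[T,t]\times[m_0,m_2]$. The initial term is controlled by $\MM H_T(m_0)$, and the fluxes at $m_0$ and $m_2$ by \eqref{typ}. This gives
\[
\int_{I(t)}w^2(t)\dd m\lessapprox\frac{h(T)}T+T^{-\beta_c-1/2}\le2T^{-\beta_c-1/2}.
\]
By the Cauchy--Schwarz inequality, $\int_{I(t)}|w|\dd m\lessapprox t^{-(\beta_c+\beta')/2}$. The bound on $\MM H_T(m_0)$ also gives
\[
\int_{I(t)}\Big(\Big|\frac rt-\xi\Big|+\int_t^\infty|f|\dd s\Big)\dd m\lessapprox h(t)\,t^{-1/2}=t^{-\beta'}.
\]
Since $u-\xi=w+(r/t-\xi)$, we conclude that
\begin{equation}\label{oscZ}
\osc_{I(t)}Z(t,\cdot)\lessapprox t^{-(\beta_c+\beta')/2}.
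\end{equation}

\smallskip\noindent
\emph{Step 3: the minimum of $Y$ is small.} Let $y(t)=\min_{I(t)}Y(t,\cdot)$, a continuous nonnegative function. We compare $\nu n=Y+Z$ at any point of $I(t)$ with its value at the point given by \eqref{low}. By \eqref{oscZ}, there is $t_0$ such that
\begin{equation}\label{nY}
\nu n\le Y-y+t^{-\beta}\quad\text{on }I(t),\text{ for }t\ge t_0 .
\end{equation}
With $\eta=(\gamma-1)(\beta-\beta_c)>0$, it follows from \eqref{exponents} that
\begin{equation}\label{Psmall}
P\le Ct^{-1-\beta-\eta}\quad\text{at every }m\in I(t)\text{ where }Y\le y+t^{-\beta}.
\end{equation}
For $\delta>0$, let $m_\delta$ minimize $Y(t+\delta,\cdot)$ on $I(t+\delta)\subset I(t)$. Then
\[
y(t+\delta)\ge y(t)-\int_t^{t+\delta}P(s,m_\delta)\dd s .
\]
As $\delta\to0$, the points $m_\delta$ accumulate only at minimizers of $Y(t,\cdot)$ on $I(t)$. By \eqref{Psmall}, the lower right Dini derivative of $y$ is thus at least $-Ct^{-1-\beta-\eta}$. Moreover $y(t)\le Y(t,m_0)\to0$, by \eqref{YZ} and \eqref{typ}. Integrating from $t$ to infinity, we obtain
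\begin{equation}\label{ysmall}
y(t)\le Ct^{-\beta-\eta}.
\end{equation}

\smallskip\noindent
\emph{Step 4: conclusion.} Increasing $t_0$ if necessary, \eqref{Psmall} shows that $\partial_t(Y-t^{-\beta})>0$ whenever $t\ge t_0$, $m\in I(t)$ and $Y(t,m)=t^{-\beta}$.

Suppose that $Y(t_1,m_0)>t_1^{-\beta}$ for some $t_1\ge t_0$. By continuity, $Y(t_1,\cdot)>t_1^{-\beta}$ on $I(t_2)$ for all large $t_2$. A particle of $I(t_2)$ belongs to $I(t)$ for all $t\in[t_1,t_2]$, so it stays above the barrier $t^{-\beta}$ during that time. Hence $y(t_2)>t_2^{-\beta}$ for all large $t_2$, which contradicts \eqref{ysmall}.

Therefore $Y(t,m_0)\le t^{-\beta}$ for $t\ge t_0$, and \eqref{nY} gives $\nu n(t,m_0)\le2t^{-\beta}$. Since $\beta>\beta_c\ge1/2$, the particle $m_0$ is dilute.
\end{proof}

We can now prove (i). Let $\mu$ be the image of $\mathrm dm$ under $\xi$. By Propositions~\ref{prop:dilute} and~\ref{prop:dense}, for almost every $m_0\in(m_\flat,m_*)$, the condition \eqref{frostman} fails for every $\theta>2\beta_c-1$. There are then arbitrarily small numbers $\ell=z^{1/\theta}$ such that
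\[
\mu\big([\xi(m_0)-\ell,\xi(m_0)+\ell]\big)\ge z=\ell^\theta .
\]
By the Vitali covering lemma, the set of points with this property has finite $\theta$-dimensional Hausdorff measure. So $\mu$ is carried by a Borel set $E$ with $\dim_HE\le2\beta_c-1$, to which we add the point $0$.

If $d=1$, then $R_\infty=\mu$. If $d\ge2$, then $R_\infty$ is carried by $\{|y|\in E\}$, whose dimension is at most $k+2\beta_c-1$. In both cases the bound is $D$, by \eqref{exponents}, and $D<d$. The lower bound is Theorem~\ref{th:rigid}, applied with $\tau(t)=t$, except when $d=1$ and $\gamma=3$, where $D=0$ and there is nothing to prove. This completes the proof of Theorem~\ref{th:main}. \qed

\section{Proof of Theorem~\ref{th:exist}}\label{sec:exist}

\subsection{Regular solutions}
We return to Eulerian variables, with initial time $0$. Mollifying $u_0$ and $\ln\rho_0$ with a radial kernel preserves the symmetry and the Lipschitz bounds, and changes $\rho_0$ by a bounded factor. We first treat such smooth data.

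The system formed by \eqref{equ}, \eqref{eqv} and $\partial_ta+u\cdot\nabla a=-(\gamma-1)a\Div u$ couples a heat equation with two transport equations. The usual iteration in H\"older spaces gives a unique local solution with bounded derivatives, which is radial if $d\ge2$ by uniqueness. Let $\rho=(\nu a/\gamma)^{1/(\gamma-1)}$. The difference $e=v-u-\nu\nabla\ln\rho$ satisfies
\[
\partial_te+u\cdot\nabla e=-e\cdot\nabla u,
\]
so it vanishes, and $(\rho,u)$ solves \eqref{NS1}--\eqref{NS2}.

Assume that $\rho$ is bounded on $[0,T)$. The maximum principle in \eqref{equ}--\eqref{eqv} then bounds $u$ and $v$. Duhamel's formula gives
\[
\|\nabla u(t)\|_\infty\le\|\nabla u_0\|_\infty+C\int_0^t\frac{1+\|\nabla u(s)\|_\infty}{\sqrt{t-s}}\dd s,
\]
so $\nabla u$ is bounded too. Higher derivatives obey linear estimates, and the solution extends beyond $T$. It remains to bound $\rho$.

The energies $\int(\frac12\rho|u|^2+\frac{\rho^\gamma}{\gamma-1})$ and $\int(\frac12\rho|v|^2+\frac{\rho^\gamma}{\gamma-1})$ are nonincreasing, and the first one dissipates $\nu\int\rho|\nabla u|^2$. Hence $\sqrt\rho$ is bounded in $H^1$, which settles the case $d=1$. For $d=2,3$, the radial Sobolev inequalities give $\rho\le C/r$. For $d=2$ they also give $\rho\le C(1+|\ln r|)$. Under our assumptions on $\gamma$, we thus have
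\[
\rho^{\gamma-1}\le C\Big(1+\frac1r\Big),\qquad\text{and also}\qquad\frac{|u|}r\le|\nabla u|,
\]
the latter because $u$ is radial. Testing \eqref{NS2} with $|u|^2u$ and \eqref{eqv} with $\rho|v|^2v$, we obtain
\begin{align*}
\frac{\mathrm d}{\mathrm dt}\int\rho|u|^4+2\nu\int\rho|u|^2|\nabla u|^2&\le C\int\rho^{2\gamma-1}|u|^2\le C\int\rho\big(|u|^2+|\nabla u|^2\big),\\
\frac{\mathrm d}{\mathrm dt}\int\rho|v|^4&\le C\int\rho^\gamma|u|^4\le C\int\rho\big(|u|^4+|u|^2|\nabla u|^2\big).
\end{align*}
The first right-hand side is integrable on $(0,T)$ by the energy estimate. The second is then integrable by the first line. So $\int\rho|\nabla\ln\rho|^4$ is bounded on $[0,T)$, and $\rho^{1/4}$ is bounded in $W^{1,4}\subset L^\infty$. The smooth solution is global.

The resulting bounds on $\rho$, $u$, $\nabla u$ and $\nabla\ln\rho$ depend only on $T$, $\gamma$, $\nu$ and the norms in the definition of admissible data. By the equations and Ascoli's theorem, the solutions with mollified data converge locally uniformly along a subsequence. The limit density is positive, since $\ln\rho$ varies at a bounded rate along the flow. The limit is a regular solution, which proves (i).

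\subsection{Rough densities}
Let $\psi=\partial_r\ln\rho_0$. If $\psi$ is Lipschitz on a bounded set $E$ of positive measure, then its difference quotients of step $z$ are bounded on $E\cap(E-z)$. The measure of this set tends to $|E|$ as $z\to0$. So (R) holds as soon as, for some sequence $z_j\to0$,
\begin{equation}\label{criterion}
\frac{|\psi(\cdot+z_j)-\psi|}{z_j}\longrightarrow\infty\quad\text{locally in measure.}
\end{equation}

For the density \eqref{example}, take $z_j=\pi/N_j$. The terms of index $i>j$ do not contribute to the quotient, and those of index $i<j$ contribute at most $2(j-1)!$. The term of index $j$ contributes $\frac2\pi j!\,|\sin(N_jr)|$. Thus \eqref{criterion} holds. The density is $C^{1,s}$ for every $s<1$, because $\sum_jj!\,N_j^{s-1}<\infty$.

Finally, let $O_N$ be the set of $\phi\in X$ for which, with $\rho_0=e^\phi\bar\rho$, there is $z\in(0,1/N)$ such that
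\[
\big|\{r:\ |r|\le N,\ |\psi(r+z)-\psi(r)|\le Nz\}\big|<1/N .
\]
This set is open. It is also dense: we first approximate $\phi$ by a function which is smooth for $|x|\le N+1$, and then add $j!\,N_j^{-2}\cos(N_j|x|)$ with $j$ large. Every element of $\bigcap_NO_N$ satisfies \eqref{criterion}, and Baire's theorem completes the proof. \qed

\end{document}
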